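\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Int}{\mathcal{I}}
\newcommand{\av}[1]{[\![#1]\!]}
\newcommand{\Rs}{R_{\mathrm{s}}}
\newcommand{\Rt}{R_{\mathrm{t}}}
\newcommand{\Rm}{R_{\mathrm{m}}}
\newcommand{\DQ}{D_{\mathrm{Q}}}
\newcommand{\tB}{\tau_{\mathrm{B}}}
\newcommand{\tF}{\tau_{\mathrm{F}}}
\newcommand{\LYM}{\Lambda_{\mathrm{YM}}}

\title{QCD's equation of state from Landau-gauge correlation functions
at a single point of the phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We derive exact expressions for the pressure, entropy density, and energy
density of QCD in terms of Landau-gauge correlation functions at the given
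temperature, chemical potentials, and quark masses. Apart from a vacuum
subtraction, they refer to no other state and need no thermodynamic input from
the lattice. Besides two-point functions, only the three-gluon and ghost-gluon
vertices appear, and the latter drops out if the regularization respects BRST
symmetry. The expressions remain exact in every $n$PI truncation and apply to
coexisting phases separately. We test them analytically in three cases. We also
show that the known relation between the entropy density and the quark
condensate counts the gluons twice in full QCD, and we give a corrected form.
\end{abstract}

\section{\label{sec:introduction}Introduction}

The equation of state (EoS) of strong-interaction matter is known from lattice
QCD at vanishing chemical potential \cite{Borsanyi,HotQCD}. At the densities
where a critical endpoint and a first-order transition are expected, the sign
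problem blocks that route, and functional methods such as Dyson--Schwinger
equations (DSEs) take over; see Refs.~\cite{Fischer,FischerPawlowski} for
reviews. These equations determine correlation functions. The thermodynamic
potential does not appear in them, and outside of special truncations it has
been reconstructed by an integration.

Isserstedt, Fischer, and Steinert \cite{IFS1,IFS2} integrate the quark
condensate $\sigma=\langle\bar\psi\psi\rangle$ over the quark mass and write the
entropy density as
\begin{equation}
	\label{eq:ifs}
	s(T,\mu)=s_{\mathrm{gauge}}(T)
	+\int_m^\infty\dd m'\,\frac{\partial\sigma}{\partial T}(T,\mu;m')\,.
\end{equation}
This takes solutions for all masses above the physical one, the lattice entropy
of pure gauge theory, and, for the pressure, a reference value. No such value
was available for the chirally restored solution, so the first-order boundary
could not be located \cite{IFS1}. Later studies integrate the number density
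over the chemical potential, starting from the lattice pressure at zero density
\cite{GaoOldengott,Lu1}; see Ref.~\cite{Lu2} for the present status of DSE
thermodynamics. Potential differences between two solutions have been obtained
by integrating along a homotopy that connects them \cite{Zheng}. None of these
methods gives the absolute pressure from the correlation functions of the state
in question. Here we derive formulas that do.

The underlying idea is old. It is that of the virial theorem, the
Galitskii--Migdal sum rule \cite{GM}, and the differential method of lattice
gauge theory \cite{Engels}. The closest earlier work known to us is by Drummond,
Horgan, Landshoff, and Rebhan \cite{DHLR}. They proved that the thermodynamic
and hydrodynamic pressures of QCD agree and expressed the pressure through the
gluon propagator in the temporal axial gauge. There the electric field is linear
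in the gauge field, which is not so in the Landau gauge used for DSEs. We also
use that gauge fixing adds a BRST-exact term to the energy-momentum tensor
\cite{CollinsScalise}, and that the trace anomaly can be viewed as the response
to a cutoff \cite{MorrisPercacci}. What we add is the reduction of the entire
EoS to Landau-gauge two- and three-point functions, together with its extension
to truncated equations.

\section{\label{sec:method}Thermodynamics from two- and three-point functions}

We consider $\mathrm{SU}(N_c)$ gauge theory with quark flavors $f$ at temperature
$T$ and chemical potentials $\mu_f$. We write $d_A=N_c^2-1$ and
$\int_p=T\sum_{p_4}\int\dd^3p/(2\pi)^3$, and quark momenta are
$\tilde p=(\vec p,p_4+i\mu_f)$. In terms of bare fields, the Euclidean Lagrangian
is $\Lag=\Lag_0+\Lag_1$ with
\begin{align}
	\label{eq:L0}
	\Lag_0&=\tfrac12A^a_\mu JA^a_\mu+ib^a\partial_\mu A^a_\mu+\bar c^aJc^a
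	+\sum_f\bar\psi_fJ_f\psi_f\,,\\
	\label{eq:L1}
	\Lag_1&=g_3f^{abc}(\partial_\mu A^a_\nu)A^b_\mu A^c_\nu
	+g_cf^{abc}(\partial_\mu\bar c^a)A^b_\mu c^c+U(A)+\tfrac12m_A^2A^a_\mu A^a_\mu
	\notag\\
	&\quad+\sum_f\bar\psi_f\bigl(m_f-ig_f\gamma_\mu A^a_\mu t^a\bigr)\psi_f\,.
\end{align}
The field $b$ enforces the Landau gauge, and $U$ is a quartic polynomial without
derivatives. A smooth cutoff $\Lambda$ is placed in the kinetic terms, for
instance
\begin{equation}
	J=p^2\exp(p^2/\Lambda^2)\,,\qquad
	J_f=i\gamma\cdot\tilde p\,\exp(\tilde p^2/\Lambda^2)\,.
\end{equation}
It breaks BRST symmetry. As usual, the couplings and the counterterm $m_A^2$ are
therefore tuned in the vacuum such that the Slavnov--Taylor identities are
recovered for $\Lambda\to\infty$ \cite{Bonini}. The derivation holds for any
values of these parameters.\footnote{Like the DSEs themselves, our relations are
identities of the gauge-fixed functional integral. We assume a homogeneous state
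without color background and omit the constant modes of $A$, $b$, $c$, and
$\bar c$. We also assume that the thermodynamic limit exists and commutes with
the derivatives taken below.}

In a periodic box of volume $V$, we expand each field as
$\Phi(x)=\sum_p e^{ipx}\Phi_p$. The action is $(V/T)\Lag$, where $\Lag$ now
denotes the space-time average, a polynomial in the $\Phi_p$. We call its
coefficients kernels. The thermodynamic potential is $\Omega=-P_0+\Omega_1$ with
\begin{equation}
	\label{eq:omega1}
	\frac VT\,\Omega_1=-\log
	\frac{\int\dd\Phi\,e^{-(V/T)\Lag}}{\int\dd\Phi\,e^{-(V/T)\Lag_0}}\,,
	\qquad
	P_0=\frac{d_A\pi^2T^4}{45}+N_c\sum_f\biggl(\frac{7\pi^2T^4}{180}
	+\frac{\mu_f^2T^2}{6}+\frac{\mu_f^4}{12\pi^2}\biggr),
\end{equation}
where $P_0$ is the pressure of the massless ideal gas. For a linear operation $R$
on the kernels, we denote the difference of interacting and free averages by
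\begin{equation}
	\av{R}=\langle R\Lag\rangle-\langle R\Lag_0\rangle_0\,.
\end{equation}
We need the operations
\begin{equation}
	\Rs=\vec p\cdot\frac{\partial}{\partial\vec p}\,,\qquad
	\Rt=\tilde p_4\frac{\partial}{\partial\tilde p_4}\,,\qquad
	\Rm=\Lambda\frac{\partial}{\partial\Lambda}+m_A\frac{\partial}{\partial m_A}
	+\sum_fm_f\frac{\partial}{\partial m_f}\,.
\end{equation}
The first two are summed over all legs of a kernel, with $\tilde p_4=p_4$ for
gluons and ghosts.

The integration variables in Eq.~\eqref{eq:omega1} are labeled by integers. The
kernels depend on $V$, $T$, and $\mu_f$ only through $\vec p\propto V^{-1/3}$ and
$\tilde p_4$, which is linear in $T$ and $\mu_f$. Acting with $V\partial_V$ and
with $-T\partial_T-\sum_f\mu_f\partial_{\mu_f}$ on Eq.~\eqref{eq:omega1} thus
gives
\begin{align}
	\label{eq:volume}
	\Omega_1&=\av{1-\tfrac13\Rs}\,,\\
	\label{eq:time}
	\varepsilon_1\equiv
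	\Bigl(1-T\partial_T-\sum_f\mu_f\partial_{\mu_f}\Bigr)\Omega_1&=\av{1-\Rt}\,.
\end{align}

Both equations contain $\av{1}$ and hence every vertex of the theory. To remove
it, let $R_\Phi$ multiply each term of $\Lag$ by the total mass dimension of its
fields. A rescaling of all fields according to their dimensions leaves
Eq.~\eqref{eq:omega1} unchanged, because the Jacobian cancels in the ratio. This
implies $\av{R_\Phi}=0$. Dimensional analysis gives
$(\Rs+\Rt+\Rm+R_\Phi)\Lag=4\Lag$, and likewise for $\Lag_0$. It follows that
\begin{equation}
	\label{eq:two}
	\varepsilon_1-\Omega_1=\av{R_h}\,,\qquad
	\varepsilon_1+3\Omega_1=\av{\Rm}\,,\qquad
	R_h=\tfrac13\Rs-\Rt\,.
\end{equation}
The operation $R_h$ replaces each derivative $\partial_\mu$ in turn by
$h_{\mu\nu}\partial_\nu$, with $h=\operatorname{diag}(\frac13,\frac13,\frac13,-1)$.
It annihilates the mass terms and the quark-gluon and four-gluon vertices. The
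operation $\Rm$ annihilates all three- and four-point vertices.

It remains to evaluate the averages. Let $D$, $G$, and $S_f$ be the gluon, ghost,
and quark propagators, and let $\delta$ denote the difference from the free
theory $\Lag_0$. The kinetic terms contribute
\begin{equation}
	K[R]=\frac12\int_p(RJ)\bigl(\delta D^{aa}_{\mu\mu}-2\,\delta G^{aa}\bigr)
	-\sum_f\int_p\tr\bigl[(RJ_f)\,\delta S_f\bigr]\,.
\end{equation}
The only other terms with a derivative give
\begin{align}
	\label{eq:X}
	X&=g_3f^{abc}h_{\mu\nu}
	\bigl\langle(\partial_\nu A^a_\rho)A^b_\mu A^c_\rho\bigr\rangle\,,\\
	\label{eq:Y}
	Y&=g_cf^{abc}h_{\mu\nu}\bigl\langle(\partial_\nu\bar c^a)A^b_\mu c^c\bigr\rangle
	+h_{\mu\nu}\,\delta\bigl\langle ib^a\partial_\nu A^a_\mu\bigr\rangle\,.
\end{align}
We normalize the pressure as $P=-\Delta\Omega$, where $\Delta$ subtracts the
vacuum value, and add the ideal gas, for which $\varepsilon=3P_0$. For the
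enthalpy density $w=\varepsilon+P$ and the interaction measure
$\Int=\varepsilon-3P$, we obtain
\begin{align}
	\label{eq:w}
	w&=4P_0+K[R_h]+X+Y\,,\\
	\label{eq:I}
	\Int&=\Delta\Bigl(K[\Lambda\partial_\Lambda]+m_A^2\int_pD^{aa}_{\mu\mu}
	+\sum_fm_f\sigma_f\Bigr)\,,
\end{align}
with $\sigma_f=-\int_p\tr S_f$. The number densities are
$n_f=\partial P_0/\partial\mu_f-K[\partial_{\mu_f}]$, and therefore
\begin{equation}
	\label{eq:eos}
	P=\frac{w-\Int}{4}\,,\qquad
	\varepsilon=\frac{3w+\Int}{4}\,,\qquad
	s=\frac1T\Bigl(w-\sum_f\mu_fn_f\Bigr)\,.
\end{equation}

Equations \eqref{eq:w}--\eqref{eq:eos} are the main result. They are exact at
every value of the cutoff and involve only the physical quark masses. Note that
Eq.~\eqref{eq:I} contains no vertex at all. If one accepts an integration along a
ray, the propagators alone therefore fix the EoS through
$P(T,\mu)=\int_0^1\dd z\,z^{-5}\,\Int(zT,z\mu)$. The integration constant
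vanishes if the vacuum has a mass gap.

The result simplifies if the regularization respects BRST symmetry. In
dimensional regularization, $J=p^2$, $J_f=i\gamma\cdot\tilde p$, $m_A=0$, and
there is a single coupling $g$. The steps above carry over with $3\to d-1$,
$4\to d$, and $\Rm=\sum_fm_f\partial_{m_f}+\frac12(4-d)\,g\partial_g$. The BRST
variation of $h_{\mu\nu}\bar c^a\partial_\nu A^a_\mu$ has a vanishing average,
i.e.,
\begin{equation}
	h_{\mu\nu}\bigl\langle ib^a\partial_\nu A^a_\mu
	+(\partial_\nu\bar c^a)(\partial_\mu c^a+gf^{abc}A^b_\mu c^c)\bigr\rangle=0\,.
\end{equation}
Hence $Y=\int_ph(p)\,\delta G^{aa}$ with $h(p)=h_{\mu\nu}p_\mu p_\nu$, which
cancels half of the ghost term in $K[R_h]$.

For the trace we need $\langle g\partial_g\Lag\rangle=L_3+2L_4+L_c+L_q$, where
the four terms are the averages of the three-gluon, four-gluon, ghost-gluon, and
quark-gluon interactions. We rescale $A$ (and $b$ inversely), $c$, and $\psi$
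separately and use $\int_p1=0$. This yields
\begin{equation}
	\label{eq:closed}
	\begin{gathered}
	\int_pp^2D^{aa}_{\mu\mu}+3L_3+4L_4+L_c+L_q=0\,,\\
	L_c=\int_pp^2G^{aa}\,,\qquad
	L_q=\sum_f\int_p\tr\bigl[(i\gamma\cdot\tilde p+m_f)S_f\bigr]\,,
	\end{gathered}
\end{equation}
which eliminates $L_4$, $L_c$, and $L_q$. In terms of the tensor
\begin{equation}
	\label{eq:theta}
	\Theta_{\mu\nu}=\int_pp_\mu p_\nu\bigl(D^{aa}_{\rho\rho}-G^{aa}\bigr)
	-\sum_f\int_p\tr\bigl[i\gamma_\mu\tilde p_\nu S_f\bigr]
	+gf^{abc}\bigl\langle(\partial_\nu A^a_\rho)A^b_\mu A^c_\rho\bigr\rangle\,,
\end{equation}
we find $\langle g\partial_g\Lag\rangle
=-\frac12(\Theta_{\mu\mu}+\sum_fm_f\sigma_f)$. The EoS becomes
\begin{equation}
	\label{eq:brst}
	\varepsilon+P=h_{\mu\nu}\Theta_{\mu\nu}\,,\qquad
	\varepsilon-(d-1)P=\frac d4\sum_fm_f\Delta\sigma_f
	+\frac{d-4}{4}\,\Delta\Theta_{\mu\mu}\,.
\end{equation}
The pole of $\Theta_{\mu\mu}$ at $d=4$ supplies the trace anomaly. The
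three-gluon vertex is the only one left.

\section{\label{sec:dse}Dyson--Schwinger equations}

All ingredients of Sec.~\ref{sec:method} are standard objects of the DSE
hierarchy. With the bare and dressed three-gluon vertices $\Gamma^{(0)}$ and
$\Gamma$, and with $p+k+q=0$,
\begin{equation}
	\label{eq:Xloop}
	X=-\frac16\int_p\int_k\Gamma^{(0)abc}_{\mu\nu\rho}(hp,hk,hq)\,
	D_{\mu\mu'}(p)D_{\nu\nu'}(k)D_{\rho\rho'}(q)\,
	\Gamma^{abc}_{\mu'\nu'\rho'}(-p,-k,-q)\,.
\end{equation}
This is the gluon loop of the gluon DSE, closed with a propagator and with $h$
applied to the momenta of the bare vertex. The first term of $Y$ is obtained in
the same way from the loop of the ghost DSE. The second term is
$-\int_pp_\alpha(\Pi D)^{aa}_{\alpha\mu}h_{\mu\nu}p_\nu/p^2$, where $\Pi$ is the
gluon self-energy, as follows from contracting the gluon DSE with $p_\alpha$.

In practice the hierarchy is truncated. Consider first an $n$PI effective action
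\cite{CJT,Berges} at any loop order. We transform every kernel and dressed
vertex according to
\begin{equation}
	\label{eq:dilatation}
	\kappa(\vec p,\tilde p_4)\to e^t\,\kappa(e^{-t/3}\vec p,\tilde p_4)\,,
\end{equation}
and every propagator like an inverse kernel. A connected vacuum diagram with
$N_v$ vertices and $N_l$ lines has $N_l-N_v+1$ loops, each of which yields a
Jacobian $e^t$. The diagram is thus multiplied by
$e^{t(N_v-N_l)}e^{t(N_l-N_v+1)}=e^t$, and so are the one-loop terms. At a
stationary point, the variation of the dressed quantities drops out. The
derivative at $t=0$ is then Eq.~\eqref{eq:volume}, with averages understood as
derivatives of the functional with respect to the kernels.

The same counting gives Eq.~\eqref{eq:time} if we use
$\kappa\to e^t\kappa(\vec p,e^{-t}\tilde p_4)$ and multiply $T$ and $\mu_f$ by
$e^t$. Field rescalings and dimensional analysis also hold diagram by diagram.
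Consequently, Eqs.~\eqref{eq:w}--\eqref{eq:eos} reproduce the truncated
functional exactly at each of its stationary points. The Slavnov--Taylor
identities need not hold for this.

For a general truncation, the error can be identified. Label the kernels by
$\kappa^i$, and let $\omega_i(\kappa)$ be the value that the truncation assigns
to $\av{\partial_i}$, where $\partial_i=\partial/\partial\kappa^i$. Let
$\xi=(1-\frac13\Rs)\kappa$ be the generator of Eq.~\eqref{eq:dilatation}.
Equations built from diagrams are covariant under this transformation by the
counting above, so that $\omega_i\,\dd\kappa^i$ is multiplied by $e^t$. This
means $\xi^j\partial_j\omega_i+\omega_j\partial_i\xi^j=\omega_i$. The right-hand
side of Eq.~\eqref{eq:volume} is $\omega_j\xi^j$, and its gradient is therefore
\begin{equation}
	\label{eq:defect}
	\partial_i(\omega_j\xi^j)=\omega_i
	+\xi^j\bigl(\partial_i\omega_j-\partial_j\omega_i\bigr)\,.
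\end{equation}
The bracket vanishes whenever the truncation has a thermodynamic potential
(cf.\ Ref.~\cite{Baym}). In that case Eq.~\eqref{eq:volume} delivers the
potential, even if no functional is known. Taking $\kappa^i=m_f$ shows that it is
an antiderivative of the condensate, so the mass integral in Eq.~\eqref{eq:ifs}
has been carried out in closed form. For other truncations, which include
generic vertex ans\"atze, no prescription can reproduce all the $\omega_i$, and
the last term of Eq.~\eqref{eq:defect} is the defect of ours.

Finally, we turn to the setup of Refs.~\cite{IFS1,IFS2}, where a quenched gluon
propagator $\DQ$ is taken as input and the quark loop is added. The underlying
equations are the DSEs of quarks coupled to a Gaussian field with covariance
$\DQ$, which we take to include the regulator. They imply $D=\DQ-\DQ\Pi D$, where
$\Pi$ is now the quark loop plus its counterterm $C$. Since $\DQ$ depends on $T$
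but not on $V$, we use only Eq.~\eqref{eq:volume}.

A rescaling of $\psi$ removes all terms with quark fields from $\av{1}$. Under
Eq.~\eqref{eq:dilatation}, $\DQ$ changes at the rate $-(1+\frac13\Rs)\DQ$, and
the derivative of the potential with respect to $\DQ$ is
$\frac12(\Pi-\Pi D\Pi)$. This leads to
\begin{equation}
	\label{eq:quenched}
	\begin{split}
	\Omega={}&\Omega_{\mathrm{gauge}}-P_0^{\mathrm{quarks}}
	+\frac13\sum_f\int_p\tr\bigl[(\Rs J_f)\,\delta S_f\bigr]\\
	&+\frac12\int_p\tr\Bigl[D\bigl(1-\tfrac13\Rs\bigr)C
	-(\Pi-\Pi D\Pi)\bigl(1+\tfrac13\Rs\bigr)\DQ\Bigr]\,.
	\end{split}
\end{equation}
No vertex appears explicitly, and one solution at the physical masses suffices.
The term $\Omega_{\mathrm{gauge}}$ is present because this setup treats the
Yang--Mills sector as external. For a fixed effective interaction without
backcoupling, one drops $C$ and $\Pi D\Pi$.

\section{\label{sec:results}Results and discussion}

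\paragraph*{Proof of principle}

As a first test, we take the mean-field Nambu--Jona-Lasinio model with
$\Lag_1=m\bar\psi\psi-G_s(\bar\psi\psi)^2$ and constituent mass
$m^*=m-2G_s\sigma$, where $\sigma$ includes the flavor sum. Rescaling $\psi$
gives $\av{1}=G_s\sigma^2$, and Eq.~\eqref{eq:volume} reads
\begin{equation}
	\begin{split}
	\Omega_1&=G_s\sigma^2+\frac13\sum_f\int_p
	\tr\Bigl[(\Rs J_f)\bigl((J_f+m^*)^{-1}-J_f^{-1}\bigr)\Bigr]\\
	&=\frac{(m^*-m)^2}{4G_s}-\sum_f\int_p\tr\log\bigl(1+m^*J_f^{-1}\bigr)\,.
	\end{split}
\end{equation}
The second line follows from an integration by parts and is the known potential.

A more demanding test is QCD at order $g^2$ with $N_f$ massless flavors at a
common $\mu$, since it probes the ghost and three-gluon terms. The derivation of
Eq.~\eqref{eq:brst} holds in any linear covariant gauge if
$-\int_pp_\nu p_\rho D^{aa}_{\rho\mu}$ is added to $\Theta_{\mu\nu}$. We choose
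the Feynman gauge, where the one-loop self-energy is transverse and this term
receives no correction. Per color,
\begin{equation}
	\begin{aligned}
	\Pi_{\rho\rho}&=g^2N_c\Bigl[(d-2)^2\tB-\tfrac12(3d-2)\,p^2B\Bigr]
	+g^2N_f(d-2)\bigl[p^2B_{\mathrm F}-2\tF\bigr]\,,\\
	\delta G&=\frac{g^2N_cB}{2p^2}\,.
	\end{aligned}
\end{equation}
Here $\tB=\int_p1/p^2$ and $B=\int_k1/(k^2q^2)$, and the subscript F marks the
same integrals over quark momenta. We further define $u=\int_ph(p)/p^4$ for
either statistics, $H=\int_ph(p)B/p^2$, and
$H_{\mathrm F}=\int_ph(p)B_{\mathrm F}/p^2$.

The three-gluon term follows from Eq.~\eqref{eq:Xloop}, where the two vertices
contract to $3(d-1)g^2N_cd_A[h(p)+h(k)+h(q)]$. The quark term is obtained by
applying $R_h$ to the two quark lines of the vacuum diagram
$\frac12g^2d_AN_f(d-2)\int_p\int_k2k\cdot q/(p^2k^2q^2)$. In units of $g^2d_A$,
the contributions to $h_{\mu\nu}\Theta_{\mu\nu}$ are
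\begin{equation}
	\begin{aligned}
	&\text{gluon:}&&N_c\bigl[\tfrac12(3d-2)H-(d-2)^2\tB u_{\mathrm B}\bigr]
	-N_f(d-2)\bigl[H_{\mathrm F}-2\tF u_{\mathrm B}\bigr]\,,\\
	&\text{ghost:}&&-\tfrac12N_cH\,,\\
	&\text{three-gluon:}&&-\tfrac32(d-1)N_cH\,,\\
	&\text{quark:}&&N_f(d-2)\bigl[H_{\mathrm F}+2u_{\mathrm F}(\tB-\tF)\bigr]\,.
	\end{aligned}
\end{equation}
The sunset integrals $H$ and $H_{\mathrm F}$ cancel in the sum. For $H$, this
requires both the three-gluon term and the halved ghost term.

An integration by parts gives $u=\frac12(T\partial_T+\mu\partial_\mu)\tau$. At
$d=4$ this equals $\tau$, with $\tB=T^2/12$ and $\tF=-T^2/24-\mu^2/(8\pi^2)$.
Replacing $h(p)$ by $p^2$ shows that $\Theta_{\mu\mu}$ is finite, so that
$P=w/4$ at this order. We obtain
\begin{equation}
	\begin{split}
	P-P_0&=-g^2d_A\bigl[N_c\tB^2+N_f\tF(\tF-2\tB)\bigr]\\
	&=-g^2d_A\biggl[\frac{N_cT^4}{144}+N_f\biggl(\frac{5T^4}{576}
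	+\frac{\mu^2T^2}{32\pi^2}+\frac{\mu^4}{64\pi^4}\biggr)\biggr]\,,
	\end{split}
\end{equation}
which is the known two-loop pressure \cite{Kapusta}.

\paragraph*{Coexisting phases}

Where the DSEs have a chirally broken (Nambu) and a chirally restored (Wigner)
solution, Eq.~\eqref{eq:eos} or Eq.~\eqref{eq:quenched} is evaluated on each of
them. The first-order boundary lies where the two pressures agree. The vacuum
subtraction and $\Omega_{\mathrm{gauge}}$ cancel in the difference, and neither a
reference pressure nor a path between the solutions is needed.

We check this in the Munczek--Nemirovsky model \cite{MN} in the vacuum and in
the chiral limit. Its interaction is proportional to $\delta^4(p)$, so
$(1+\frac13\Rs)\DQ=\frac13\nabla\cdot(\vec p\,\DQ)=0$ and only the quark term of
Eq.~\eqref{eq:quenched} survives. The gap equation is
$S^{-1}=i\gamma\cdot p+\frac14\eta^2\gamma_\nu S\gamma_\nu$, where $\eta$ sets
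the mass scale. Write the vector part of $S$ as $-i\gamma\cdot p\,v/p^2$, and let
$x=p^2/\eta^2$. The Wigner solution has $v=\sqrt{x^2+2x}-x$. The Nambu solution
has $v=2x$ for $x<1/4$ and coincides with the Wigner solution otherwise. Their
pressure difference is
\begin{equation}
	P_{\mathrm N}-P_{\mathrm W}
	=\frac{N_cN_f\eta^4}{16\pi^2}\int_0^{1/4}\dd x\,x\bigl(\sqrt{x^2+2x}-3x\bigr)
	=\frac{N_cN_f\eta^4}{512\pi^2}\,(16\log2-11)\,.
\end{equation}
For $N_cN_f=6$ this is $(0.102\,\eta)^4$, the bag constant that
Ref.~\cite{BRS} obtained from the effective action.

\paragraph*{The quark-mass integral}

Equation \eqref{eq:eos} needs no Yang--Mills input, and it turns out that
Eq.~\eqref{eq:ifs} should not contain one either. The identity
$\sigma=\partial\Omega/\partial m$ holds at fixed coupling in a mass-independent
scheme. Let all flavors have a common large mass $M$. By the decoupling theorem,
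the low-energy theory is Yang--Mills theory with a scale $\LYM(M)$, up to
corrections of order $1/M^2$. For $N_c=3$ \cite{Bruno},
\begin{equation}
	\eta_M\equiv\frac{\dd\log\LYM}{\dd\log M}=\frac{2N_f}{33}+O\bigl(g^2(M)\bigr)\,.
\end{equation}
Thus $\LYM$ diverges with $M$. Given the Yang--Mills mass gap, the gluons freeze
out along with the quarks, and the boundary term at $M\to\infty$ vanishes, as in
lattice mass integrations at fixed bare coupling \cite{Borsanyi}.

In full QCD, the integral in Eq.~\eqref{eq:ifs} is therefore the entire entropy
density, and adding $s_{\mathrm{gauge}}$ counts the gluons twice. Such a term is
appropriate only if the Yang--Mills sector is frozen, as in
Eq.~\eqref{eq:quenched}. The numerical results of Refs.~\cite{IFS1,IFS2} are not
affected by this, because $s_{\mathrm{gauge}}$ was negligible at the
temperatures considered there.

Since $\LYM$ grows so slowly, the corrected integral has a long tail, but the
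tail can be summed. For $T,|\mu_f|\ll M$, the ratio $P/T^4$ depends only on
$T/\LYM(M)$. This implies
$M\sum_f\Delta\sigma_f=-M\partial_MP=\eta_M(T\partial_T-4)P$, which is the
thermal form of the low-energy theorem of Ref.~\cite{SVZ}. Solving for $P$ and
returning to the physical masses along any path, we get
\begin{equation}
	\label{eq:finite}
	P(T,\mu)=\sum_f\int_{m_f}^M\dd m_f'\,\Delta\sigma_f(T,\mu;m')
	+\frac{MT^4}{\eta_M}\int_0^T\frac{\dd T'}{T'^{\,5}}
	\sum_f\Delta\sigma_f(T',0;M)\,,
\end{equation}
up to corrections of order $1/M^2$ times logarithms. This version of
Eq.~\eqref{eq:ifs} uses condensates in a finite mass range and no lattice data.

\paragraph*{Closing remarks}

We have expressed the EoS of QCD through Landau-gauge two- and three-point
functions of the state under consideration. The relations hold in the full
theory and in every $n$PI truncation, and they replace the integrations over
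mass, temperature, or chemical potential and the lattice normalization of the
existing methods. We have not evaluated them numerically. Individual terms grow
like $\Lambda^2$, and only their sum has a continuum limit. In a truncation
without a thermodynamic potential this cancellation is not guaranteed, so the
cutoff dependence and the defect in Eq.~\eqref{eq:defect} have to be monitored.
A natural first application is Eq.~\eqref{eq:quenched}, whose ingredients are
already computed in present DSE studies.

\end{document}
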